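\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\gr}{\operatorname{gr}}
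\newcommand{\val}{\operatorname{val}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{Cohomology of period domains with monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The weakly admissible filtrations of a given Hodge type on a Weil--Deligne
representation form a Zariski-open subset of a flag variety. We determine its
cohomology with compact support in each degree, for every reductive group and
every monodromy operator. For unramified parameters the answer is an Ext-group
over the affine Hecke algebra. One argument is independent of the monodromy,
and the other is dual to the standard module of the local Langlands
correspondence. For regular Frobenius we obtain a closed formula. The same
method expresses the cohomology of semistable loci relative to an element of
the Lie algebra through Springer representations.
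\end{abstract}

\centerline{\large\bf Introduction}

\bigskip
A period domain in the sense of Rapoport and Zink \cite{RZ} is the set of points
of a flag variety which satisfy a semistability inequality for each member of a
family of test subspaces. Over a finite field the test subspaces are the
rational ones. For $GL_d$, Orlik \cite{O1} proved the formula
\begin{equation}\label{orlik}
H^*_c(\F^{ss})=\bigoplus_{w\in W^\mu}v^G_{P_w}(-l(w))[-2l(w)-\#\Delta_w],
\end{equation}
conjectured by Kottwitz and Rapoport, in which the $v^G_P$ are generalized
Steinberg representations. It was extended to reductive groups in \cite{O2}, to
basic isocrystals in \cite{O3}, and to $p$-adic coefficients in \cite{CDHN}; see
also \cite{DOR}. In these works the test objects form a finite or profinite
set. The $p$-adic ones treat crystalline representations, so that there is no
monodromy operator.

We consider the period domains of arbitrary potentially semistable
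representations with coefficients in $\overline\Q_p$. Let $K/\Q_p$ be finite, let
$(r,N)$ be a Frobenius-semisimple Weil--Deligne representation of $K$ on a
$\overline\Q_p$-vector space $D$, and let $s$ be the image of a geometric
Frobenius element. A family of filtrations of $D$, one for each embedding of
$K$, is weakly admissible if
$$t_H(D')\le\val\det(s|D')$$
for every subrepresentation $D'$, with equality for $D'=D$. Here $t_H$ is the
total degree of the induced filtrations. The weakly admissible families of Hodge
type $\mu$ form an open subvariety $\F^{wa}(r,N)$ of a product $\F$ of flag
varieties. By \cite{CF} and \cite{BS} its points give the Galois representations
with invariants $(r,N)$ and $\mu$. The definition makes sense for any connected
reductive group $G$ in place of $GL_d$.

The simplest example has $K=\Q_p$, $d=2$, and two Frobenius eigenvalues with
ratio $p$ whose slopes lie strictly between the Hodge weights. For $N\ne0$ the
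period domain is the affine line of $\mathcal L$-invariants, and for $N=0$ it is
$\mathbb G_m$. In general the test subspaces move in families of positive
dimension, namely graded Springer fibres, and these families depend on $N$.

For $GL_d$ the non-emptiness of $\F^{wa}(r,N)$ was settled by Breuil and
Schneider \cite{BS} and by Hu \cite{Hu}. The relation with geometric invariant
theory is studied by Hellmann \cite{He}, and the corresponding stacks appear in
\cite{HH} and \cite{EGH}. We know of no computation of the cohomology in the
presence of monodromy.

We state our result for unramified $r$, and we identify $\overline\Q_p$ with
$\C$. Let $V$ be the vector space of all monodromy operators for $s$. Let
$\pi:\tilde V\to V$ be the variety of pairs consisting of $N\in V$ and a Borel
subgroup which contains $s$ and whose Lie algebra contains $N$. Put
$H=Z_G(s)^\circ$. The graded algebra $A=\Ext^*_H(\pi_*\Q,\pi_*\Q)$ is Lusztig's
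geometric model for the affine Hecke algebra at the central character $s$. It
acts on two spaces:
$$R_N=H^*(\pi^{-1}(N)),\qquad
M_\mu=H^*_H\big(\{(\tilde N,x)\in\tilde V\times\F\,;\ x\in\F^{wa}(r,\pi(\tilde N))\}\big).$$
The first is dual to the standard module which Kazhdan and Lusztig attach to
$(s,N)$. For $GL_d$ the second is the cohomology of the stack of semistable
Galois representations with Frobenius $s$ and Hodge type $\mu$, equipped with a
refinement. It does not depend on $N$. Put $n=\dim\F$, and write $\gr_j$ for the
part of weight $j$.

\bigskip
\noindent{\bf Theorem:}\qquad
$\gr_jH_c^{i+j}(\F^{wa}(r,N),\Q)\;\cong\;\Ext^i_A(M_\mu,R_N)^{j-2n}.$

\bigskip
\noindent The last superscript is the internal degree. Thus the monodromy enters
the cohomology only through the representation of the $p$-adic group given by
the local Langlands correspondence. A formula of the same shape holds for
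ramified $r$ (Theorem \ref{wd}). Its top degree gives a criterion for the
existence of weakly admissible filtrations.

\medskip
\noindent{\bf Corollary:} {\it $\F^{wa}(r,N)$ is non-empty if and only if
$\Hom_A(M_\mu,R_N)\neq0$.}

\medskip
If $G$ is semisimple and $s$ is regular, the cohomology is given in closed form by
$$H^*_c(\F^{wa}(r,N))=\bigoplus_{(w,u)}\Q(-l(w))[-2l(w)-\#\Des(u)].$$
Here $w$ runs over the Schubert cells, and $u$ over those $N$-stable Weyl
chambers whose descent set $\Des(u)$ is the set of inequalities violated by $w$
on $u$ (Theorem \ref{closed}). If $N=0$ and all slopes vanish, this is
(\ref{orlik}) at $q=1$.

The Theorem is a case of a statement about any smooth projective variety $X$
with an action of a reductive group $H$. Another case concerns the set
$X_v^{ss}$ of points which are semistable for all parabolic subalgebras
containing a given $v\in\operatorname{Lie}H$. We show that
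$$H_c^*(X_v^{ss})\cong\Ext^*_{H^*_T(pt)}\big(H^*_T(X^{T\text{-}ss}),H^*(\cB_v)\big)^W$$
up to regrading, where $T$ is a maximal torus and $\cB_v$ is the Springer fibre
(Theorem \ref{adjoint}). For $v=0$ this compares $H$-semistable with
$T$-semistable points, in the manner of \cite{ES} and \cite{Ma}. For regular
semisimple $v$ and a flag variety $X$ one obtains the period domains over the
field with one element of \cite{DOR}.

Two limits of these results should be stated. For non-regular $s$ we do not
obtain a closed formula for the Betti numbers: the Ext-groups are computed by an
explicit finite complex whose differentials need not vanish. Also, our test
subspaces are defined over the coefficient field. We make no assertion about the
rigid-analytic domains defined by $\Q_p$-rational subobjects.

The proof starts from the idea of \cite{O1}, which is to resolve the unstable
locus by a complex modelled on the building. Our building is a simplicial
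variety, and geodesic contraction is not continuous on it. We prove acyclicity
one Bruhat cell at a time. A resolution of this kind was used by Van den Bergh
\cite{VdB} for the null cone of a representation. We then let the monodromy vary
and read the resulting complex of sheaves on $V$ in two ways. Its stalk at $N$
computes the cohomology of the period domain. Its morphisms to $\pi_*\Q$ form a
complex of projective $A$-modules, and Kirwan surjectivity \cite{Ki} shows that
this complex resolves $M_\mu$. The use of Ext-algebras follows \cite{CG} and
\cite{L2}. For quivers, related quotients of such algebras occur in \cite{We}.

Section 1 introduces semistability with respect to a vector. Section 2 defines
the closed subvarieties from which the unstable locus is built, and Section 3
the algebra $A$ and its modules. The main results are formulated in Section 4.
We construct the fundamental complex in Section 5, prove its acyclicity in
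Section 6, and deduce the main results in Section 7.

\section{Semistability with respect to a vector}

Varieties are defined over $\C$. Cohomology has rational coefficients and carries
Deligne's mixed Hodge structure. It is called {\it pure} if $H^j$ has weight $j$
for all $j$. We write $H^H_j(Z)$ for equivariant Borel--Moore homology, indexed so
that $H^H_j(Z)=H_H^{2\dim Z-j}(Z)$ for smooth connected $Z$. It is called pure if
$H^H_j$ has weight $-j$.

Let $H$ be a connected reductive group with maximal torus $T$, Borel subgroup
$B\supset T$ and Weyl group $W$. Put $\Lambda=X_*(T)_\R$, and let $C\subset\Lambda$
be the closed dominant chamber. For $\lambda\in\Lambda$ let $P_\lambda$ be the
parabolic subgroup whose roots are non-negative on $\lambda$.

We fix a finite-dimensional representation $V$ of $H$ and a smooth connected
projective $H$-variety $X$ of dimension $n$. We also fix an equivariant embedding
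$X\subset\mathbb P(U)$, where $U$ is a representation of $H$. Let $V^{\lambda\ge0}$
be the sum of the weight spaces of $V$ whose weight is non-negative on $\lambda$.
For $x\in X$ with lift $\tilde x=\sum\tilde x_\chi\in U$ put
$$m(x,\lambda)=\min\{\langle\chi,\lambda\rangle\,;\ \tilde x_\chi\ne0\}.$$

\begin{Definition}{\rm
An element $\lambda\in\Lambda$ {\it destabilizes} $z=(v,x)\in V\times X$ if
$v\in V^{\lambda\ge0}$ and $m(x,\lambda)>0$. We write $D(z)$ for the set of these
$\lambda$. The point $z$ is {\it semistable} if $D(gz)=\emptyset$ for all $g\in H$.
We denote the set of semistable points by $\cS$, and its fibre over $v\in V$ by
$X_v^{ss}\subset X$.}
\end{Definition}

By the Hilbert--Mumford criterion, $\cS$ is the open set of semistable points of
$V\times X$ in the sense of geometric invariant theory. The following is immediate
from the definition.

\begin{Lemma}\label{convex}
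The set $D(z)$ is a convex cone which does not contain $0$. If $\lambda\in D(z)$
and $g\in P_\lambda$, then $\lambda\in D(gz)$.
\end{Lemma}

\begin{Example}\label{exad}{\rm
Let $V=\fh$ be the adjoint representation. Then $V^{\lambda\geq0}$ is the Lie algebra of
$P_\lambda$, so $X_v^{ss}$ is defined by the parabolic subalgebras which contain $v$.
For $v=0$ we get the usual semistable locus. If $v\in\operatorname{Lie}T$ is regular,
these subalgebras are the ones containing $\operatorname{Lie}T$, and we get the
$T$-semistable locus $X^{T\text{-}ss}$.}
\end{Example}

\begin{Example}\label{exwd}{\rm
Let $K/\Q_p$ be finite, with residue field of cardinality $q$. We identify
$\overline\Q_p$ with $\C$, and normalize the valuation $\val$ by its value $1$ on a
uniformizer of $K$. Let $G$ be a connected reductive group. Let $r:W_K\to G$ be a
homomorphism with semisimple values which is trivial on an open subgroup of inertia,
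and let $s$ be the image of a geometric Frobenius element. Put
$$H=Z_G(r)^\circ,\qquad
V=\{N\in\fg\,;\ \Ad r(\gamma)N=|\gamma|N\ \text{ for all }\gamma\in W_K\}.$$
The group $H$ is reductive, and $\Ad(s)N=q^{-1}N$ for $N\in V$. The slope $\nu$ is the
rational cocharacter with $\langle\chi,\nu\rangle=\val\chi(s)$ for the characters $\chi$
of a torus containing $s$. A power of $s$ is central in the image of $r$. Hence $\nu$ is
a rational cocharacter of the centre of $H$.

Fix a rational invariant scalar product on the cocharacters of $G$. Let
$\mu=(\mu_\tau)$ be a family of dominant cocharacters indexed by the embeddings $\tau$ of
$K$, and put $\F=\prod_\tau G/P_{\mu_\tau}$. We view a point $x_\tau$ as a filtration of
type $\mu_\tau$. Let $(x_\tau,\lambda)$ be its scalar product with a cocharacter $\lambda$,
computed in a torus which splits both filtrations. A point $x\in\F$ is {\it weakly
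admissible} for $(r,N)$ if
$$\sum_\tau(x_\tau,\lambda)\le(\nu,\lambda)\quad\text{for all cocharacters $\lambda$ of $H$
with }N\in\fg^{\lambda\ge0}.$$
For $GL_d$ with the standard scalar product this is the condition of the introduction,
because $r$ is semisimple.

Choose $k>0$ such that the scalar product turns the $k\mu_\tau$ and $k\nu$ into
characters. Let $U$ be the tensor product of the irreducible representations of $G$ of
highest weights $k\mu_\tau$ and of the character $-k\nu$ of $H$. For the resulting
embedding of $X=\F$ we have
$$m(x,\lambda)=k\Big(\sum_\tau(x_\tau,\lambda)-(\nu,\lambda)\Big).$$
Therefore $\F^{wa}(r,N)=X_N^{ss}$.}
\end{Example}

\section{The subvarieties $Y_c$ and $\cZ_c$}

\begin{Definition}{\rm
A finite rational simplicial fan $\Phi$ with support $C$ is {\it adapted} if for every
cone $c\in\Phi$

a) no weight of $V$ takes both a positive and a negative value on $c$;

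b) the function $m(x,\cdot)$ is linear on $c$ for every $x\in X$.}
\end{Definition}

Adapted fans exist: cut $C$ by the weights of $V$ and by the differences of weights of
$U$, and subdivide further. We fix one. For $c\in\Phi$ with generators
$\lambda_1,\dots,\lambda_i$ we put
$$P_c=\bigcap_aP_{\lambda_a},\qquad V_c=\bigcap_aV^{\lambda_a\ge0},\qquad
Y_c=\{x\in X\,;\ m(x,\lambda_a)>0\text{ for all }a\}.$$
For $c=0$ these are $H$, $V$ and $X$. If $\lambda$ lies in the relative interior of $c$,
then $P_c=P_\lambda$, and $V_c=V^{\lambda\ge0}$ by a). The set $Y_c$ is closed, since it
is a linear section of $X$. Both $V_c$ and $Y_c$ are stable under $P_c$. We define
$$\cP_c=H\times^{P_c}V_c,\qquad \cZ_c=H\times^{P_c}(V_c\times Y_c).$$
These varieties are proper over $V$ and over $V\times X$ respectively. The map
$\cZ_c\to\cP_c$ is a fibre bundle with fibre $Y_c$.

\begin{Lemma}\label{Ypure}
The groups $H^*(Y_c)$ and $H_*^T(Y_c)$ are pure, and the restriction map
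$H^*_{P_c}(Y_c)\to H^*(Y_c)$ is surjective.
\end{Lemma}

\pf Let $T_c\subset T$ be the subtorus spanned by $c$. Choose a cocharacter $\lambda$ in
the relative interior of $c$ which has the same fixed points on $X$ as $T_c$. For $x\in X$
put $x_0=\lim_{t\to0}\lambda(t)x$. A lift of $x_0$ is the component of $\tilde x$ of
lowest $\lambda$-weight. So $m(x_0,\cdot)-m(x,\cdot)$ is non-negative and vanishes at
$\lambda$. It is linear on $c$ by b), hence zero on $c$.

The restriction of $m(x_0,\cdot)$ to $c$ depends only on the connected component of
$X^{T_c}$ containing $x_0$. Thus $Y_c$ is a closed union of Bia\l ynicki-Birula strata
\cite{BB}. It has a filtration by closed subvarieties whose successive differences are
affine bundles over smooth projective varieties. So $H^*(Y_c)$ is pure.

The cohomology of the classifying space of a connected linear group is pure. Therefore the
Leray spectral sequences of the Borel constructions for $T$ and $P_c$ degenerate for
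reasons of weight. This gives the other two assertions. \qed

Let $\cL_c$ and $\cK_c$ be the direct images on $V$ of the constant sheaves on $\cP_c$ and
$\cZ_c$. They are objects of the equivariant derived category $D^b_H(V)$. The lemma and the
Leray--Hirsch theorem give the following.

\begin{Corollary}\label{LH}
We have $\cK_c\cong\bigoplus_j\cL_c[-j]\otimes H^j(Y_c)$. If the fibre $\cP_{c,v}$ over
$v\in V$ has pure cohomology, then so has the fibre $\cZ_{c,v}$.
\end{Corollary}

\section{Springer modules}

Let $V_1,\dots,V_e$ be $B$-stable subspaces of $V$. We put
$$\tilde V_k=H\times^BV_k,\qquad\pi:\tilde V=\coprod_k\tilde V_k\to V,\qquad\cL=\pi_*\Q.$$
Let $\langle\cL\rangle$ be the category of finite direct sums of shifts of direct summands
of $\cL$. We call the family $(V_k)$ {\it sufficient} if $\cL_c\in\langle\cL\rangle$ for
all $c\in\Phi$. If $V_c=V_k$, then $\tilde V_k\to\cP_c$ is a flag bundle, and so $\cL_c$ is a
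summand of $\cL$. Hence the family of all subspaces $V^{\lambda\ge0}$, $\lambda\in C$, is
sufficient.

\begin{Definition}{\rm
For $v\in V$ we put
$$A=\Ext^*_H(\cL,\cL),\qquad R_v=H^*(\pi^{-1}(v)),\qquad M=H_H^*(\tilde V\times_V\cS).$$}
\end{Definition}

By proper base change, $R_v$ is the stalk of $\cL$ at $v$, and $M$ is the equivariant
cohomology of the inverse image of $\cL$ on $\cS$. So both are graded left modules over
the graded algebra $A$. We write $\Ext_A^i(M,R_v)^j$ for the part of the Ext-group which is
represented by maps raising the degree by $j$.

\begin{Example}\label{spad}{\rm
In Example \ref{exad} we take the single subspace $\fb$. Then $\pi$ is the
Grothendieck--Springer map, and its fibre over $v$ is the Springer fibre $\cB_v$. The
sheaf $\cL_c$ consists of the invariants in $\cL$ of the Weyl group $W_c$ of $P_c$
\cite{BM}. So the family is sufficient. Put $S=H_T^*(pt)$. Then $A=S\rtimes\Q[W]$, and
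$H^*_H(\fh,\cL)=S$ is the natural module; see \cite{L2}, \cite{Ri} and
\cite[Theorem 1.2]{So}. On $R_v=H^*(\cB_v)$ the ring $S$ acts by Chern classes and $W$ by
the Springer representation.}
\end{Example}

\begin{Example}\label{spwd}{\rm
In Example \ref{exwd} suppose that $r$ is unramified. Then $T$ is a maximal torus of $G$.
We take the subspaces $V\cap\fb'$, one for each Borel subgroup $B'\supset B$ of $G$. This
gives the variety $\tilde V$ of the introduction.

The family is sufficient. Indeed, let $\lambda\in C$, and let $\xi$ be a generic element of
$C$. For small $\epsilon>0$ the element $\lambda'=\lambda-\epsilon\nu+\epsilon^2\xi$ is
regular for $G$ and dominant for $H$. It defines a Borel subgroup $B'\supset B$. All
weights of $V$ are positive on $-\nu$, so that
$V\cap\fb'=V^{\lambda'\ge0}=V^{\lambda\ge0}$.

For ramified $r$ we take the family of all $V^{\lambda\ge0}$, $\lambda\in C$. In both cases
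we write $M_\mu$ for $M$.}
\end{Example}

We call $v\in V$ {\it pure} if all the fibres $\cP_{c,v}$ have pure cohomology. The next
lemma follows Springer's argument \cite{Sp}.

\begin{Lemma}\label{vpure}
In Examples {\rm\ref{exad}} and {\rm\ref{exwd}} every $v\in V$ is pure.
\end{Lemma}

\pf Consider Example \ref{exwd}. There is an $\mathfrak{sl}_2$-triple $(N,h,f)$ in $\fg$
with $h\in\fh$ and $\Ad r(\gamma)f=|\gamma|^{-1}f$; see \cite[\S2]{GR}. In the
decomposition $\fg=[\fg,N]\oplus\fg^f$ we take the part on which $W_K$ acts by $|\cdot|$.
This gives $V=[\fh,N]\oplus V^f$. So $\mathcal T=N+V^f$ is transversal to the orbit of $N$.

The action $t\cdot v=t^2\Ad(t^{-h})v$ of $\mathbb G_m$ contracts $\mathcal T$ to $N$ and
lifts to $\cP_c$. It follows that $H\times\mathcal T\to V$ is smooth, and hence that the
inverse image of $\mathcal T$ in $\cP_c$ is smooth. This inverse image contracts to the
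projective variety $\cP_{c,N}$ and has the same cohomology. The weights of $H^j(\cP_{c,N})$
are therefore both $\ge j$ and $\le j$.

In Example \ref{exad} the same argument applies to nilpotent $v$. In general let
$v=v_s+v_n$ be the Jordan decomposition. Then $\cP_{c,v}$ is a disjoint union of varieties
of the same kind for the group $Z_H(v_s)$ and the element $v_n$. \qed

For $\cK\in D^b_H(V)$ we consider the graded left $A$-module $\bP(\cK)=\Ext_H^*(\cK,\cL)$.

\begin{Lemma}\label{yoneda}
If $\cK\in\langle\cL\rangle$, then $\bP(\cK)$ is finitely generated and projective. The
evaluation map
$$H^*(\cK_v)\longrightarrow\Hom_A(\bP(\cK),R_v)$$
is an isomorphism of graded vector spaces, functorial in $\cK$.
\end{Lemma}

\pf Both assertions are clear for $\cK=\cL$. They are preserved by shifts, finite sums and
direct summands. \qed

\section{The formulation of the main results}

\begin{Theorem}\label{main}
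Suppose that the family $(V_k)$ is sufficient.

{\rm a)} The $A$-module $M[2n]$ has a graded projective resolution of length at most
$\dim T$, whose $i$-th term is $\bigoplus_{\dim c=i}\bP(\cK_c)$.

{\rm b)} For every pure $v\in V$ and all $i,j$ we have
$$\gr_jH_c^{i+j}(X_v^{ss})\cong\Ext^i_A(M,R_v)^{j-2n}.$$
\end{Theorem}

By Corollary \ref{LH} and Lemma \ref{yoneda}, these Ext-groups are the cohomology of a
finite complex with terms $\bigoplus_{\dim c=i}H^*(\cP_{c,v})\otimes H^*(Y_c)$. Combining the
theorem with Examples \ref{exwd} and \ref{spwd} and with Lemma \ref{vpure}, we obtain the
result for period domains.

\begin{Theorem}\label{wd}
For every $G$, $r$ and $\mu$ as in Example {\rm\ref{exwd}}, and every $N\in V$, we have
$$\gr_jH_c^{i+j}(\F^{wa}(r,N))\cong\Ext^i_A(M_\mu,R_N)^{j-2n}.$$
\end{Theorem}

\begin{Corollary}
The variety $\F^{wa}(r,N)$ is non-empty if and only if $\Hom_A(M_\mu,R_N)\ne0$.
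\end{Corollary}

\pf If it is empty, all Ext-groups vanish. Otherwise it is open and dense in $\F$, and
$H_c^{2n}$ is one-dimensional of weight $2n$. This group is $\Hom_A(M_\mu,R_N)^0$. \qed

\begin{Remark}{\rm
We recall the meaning of $A$, which is not used in the proofs. Let $r$ be unramified, and
let the derived group of $G$ be simply connected. Let $\mathbf G$ be the split group over
$K$ with dual group $G$. The completion of $A\otimes\C$ with respect to its grading is
Morita equivalent to the completion of the Iwahori--Hecke algebra of $\mathbf G(K)$ at the
central character $s$. Under this equivalence $R_N$ is dual to the standard module
$H_*(\pi^{-1}(N))$. See \cite{KL}, \cite{L1}, \cite{L2} and \cite[Theorems A--C]{So}.

If $H$ acts on $\cS$ with finite stabilizers, then $M_\mu$ is finite-dimensional. It then
corresponds to a smooth representation of $\mathbf G(K)$ of finite length, and Theorem
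\ref{wd} is a statement about extensions of smooth representations.}
\end{Remark}

\begin{Example}{\rm
Let $K=\Q_p$, $G=SL_2$, $s=\operatorname{diag}(p^{-1/2},p^{1/2})$ and $\mu\ne0$. Then $V$ is
a line and $\tilde V=V\sqcup\{0\}$. The set $\cS$ is $\mathbb A^2\setminus\{0\}$, with
quotient $\mathbb P^1$. So $M_\mu=H^*(\mathbb P^1)\oplus H^*(pt)$. This module contains the
Steinberg module twice and the trivial module once. Its extensions by the one-dimensional
module $R_N$, $N\ne0$, give $H_c^*(\mathbb A^1)$. Its extensions by the principal series
module $R_0$ give $H_c^*(\mathbb G_m)$.}
\end{Example}

We come to the closed formula. Let $r$ be unramified with $Z_G(s)^\circ=T$, and let $G$ be
semisimple. The last assumption is harmless: $\F^{wa}$ is empty unless $\sum\mu_\tau-\nu$ is
orthogonal to the centre, and in that case one may pass to the adjoint group.

Choose a Borel subgroup $B_G\supset T$ of $G$ for which $\nu$ is antidominant. Then $N$ is a
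sum of root vectors for positive roots. Let $\Delta$ be the set of simple roots, with
fundamental coweights $\omega_\alpha$, and let $W_G$ be the Weyl group. We take the $\mu_\tau$
dominant for $B_G$. Let $W^\mu$ be the product of the sets of shortest representatives of
$W_G/\operatorname{Stab}(\mu_\tau)$. For $w=(w_\tau)\in W^\mu$ put $l(w)=\sum l(w_\tau)$ and
$w\mu=\sum w_\tau\mu_\tau$. For $u\in W_G$ we define
$$\Des(u)=\{\alpha\in\Delta\,;\ u\alpha<0\},\qquad
\Delta_{w,u}=\{\alpha\in\Delta\,;\ (w\mu-u^{-1}\nu,\omega_\alpha)>0\}.$$
Finally put $W_N=\{u\in W_G\,;\ N\in\Ad(u)\operatorname{Lie}B_G\}$.

\begin{Theorem}\label{closed}
Under these assumptions
$$H^*_c(\F^{wa}(r,N))\cong
\bigoplus_{\substack{w\in W^\mu,\ u\in W_N\\ \Des(u)=\Delta_{w,u}}}\Q(-l(w))[-2l(w)-\#\Des(u)]$$
after passing to the graded pieces of the weight filtration.
\end{Theorem}

For regular nilpotent $N$ we have $W_N=\{1\}$, and the cohomology is pure. For $N=0$ and
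$\nu=0$ the set $\Delta_{w,u}$ is the set $\Delta_w$ of (\ref{orlik}). The number of $u$
with this descent set is the value at $q=1$ of the dimension of $v^G_{P_w}$.

In the adjoint case the module $M$ can be described in terms of the torus alone.

\begin{Theorem}\label{adjoint}
Let $V=\fh$ and $S=H^*_T(pt)$. Then $M\cong H_T^*(X^{T\text{-}ss})$ as modules over
$S\rtimes\Q[W]$. Consequently, for every $v\in\fh$,
$$\gr_jH_c^{i+j}(X_v^{ss})\cong
\Big(\Ext_S^i\big(H_T^*(X^{T\text{-}ss}),H^*(\cB_v)\big)^{j-2n}\Big)^W.$$
\end{Theorem}

This yields a vanishing theorem which is uniform in $v$.

\begin{Corollary}
If $H_c^k(X^{T\text{-}ss})=0$ for $k<k_0$, then $H_c^k(X_v^{ss})=0$ for $k<k_0$ and all
$v\in\fh$. For $H=SL_d$ and the flag variety of a non-zero $\mu$ one can take $k_0=d-1$.
\end{Corollary}

\pf Apply Theorem \ref{main} to the group $T$ and the zero representation. It shows that
$\Ext^i_S(H_T^*(X^{T\text{-}ss}),\Q)^{j-2n}=0$ for $i+j<k_0$. The $S$-module $H^*(\cB_v)$ is
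a successive extension of modules $\Q[-a]$ with $a\ge0$. So the first assertion follows
from Theorem \ref{adjoint}. The second follows from Theorem \ref{closed} for $N=0$ and
$\nu=0$, together with the inequality $2l(w)+\#\Delta_w\ge d-1$ of \cite[Lemma 4.7]{O1}.
\qed

\begin{Example}{\rm
Let $H=SL_2$ and $X=\mathbb P^1$. Then $S=\Q[t]$, where $W$ acts on $t$ by the sign, and
$M=\Q$. For non-zero semisimple $v$ the module $R_v$ is the regular representation of $W$,
and we find $H_c^*(\mathbb G_m)$. For non-zero nilpotent $v$ we have $R_v=\Q$, and only
$\Ext^0$ has invariants. This gives $H_c^*(\mathbb A^1)$. For $v=0$ we have $R_v=S/t^2$. Both
Ext-groups are then the sign representation, in accordance with $X_0^{ss}=\emptyset$.}
\end{Example}

\section{The fundamental complex}

We order the rays of $\Phi$ and put $\cZ_i=\coprod_{\dim c=i}\cZ_c$. If $c'$ is a face of
$c$, then $P_c\subset P_{c'}$, $V_c\subset V_{c'}$ and $Y_c\subset Y_{c'}$. Hence there is a
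proper map $\cZ_c\to\cZ_{c'}$. The $\cZ_i$ with $i\geq1$ thus form a semi-simplicial variety,
with $\cZ_i$ in simplicial degree $i-1$, which is augmented towards $\cZ_0=V\times X$. The
alternating sums of the restriction maps define a complex
$$(*):\qquad0\to\cK_0\to\bigoplus_{\dim c=1}\cK_c\to\bigoplus_{\dim c=2}\cK_c\to\cdots\to
\bigoplus_{\dim c=\dim T}\cK_c\to0$$
in the additive category $D^b_H(V)$. We denote its $i$-th term by $\cK^i$. For
$z\in V\times X$ let $\cD(z)$ be the geometric realization of the fibre of $(\cZ_i)_{i\ge1}$
over $z$. It is a compact Hausdorff space.

\begin{Theorem}\label{acyclic}
If $z\in\cS$, then $\cD(z)$ is empty. Otherwise $\cD(z)$ has the cohomology of a point.
\end{Theorem}

We prove this in the next section, and note a consequence first.

\begin{Corollary}\label{ss}
For every variety $O$ over $V$ there is a spectral sequence of mixed Hodge structures
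$$E_1^{i,j}=H_c^j(O\times_V\cZ_i)\Longrightarrow H_c^{i+j}(O\times_V\cS).$$
If $O\to V$ is $H$-equivariant, there is also a spectral sequence of mixed Hodge structures
$$E^1_{i,j}=H^H_j(O\times_V\cZ_i)\Longrightarrow H^H_{i+j}(O\times_V\cS).$$
\end{Corollary}

\pf The geometric realization of $(O\times_V\cZ_i)_{i\ge1}$ maps properly onto the complement
of $O\times_V\cS$ in $O\times X$, with acyclic fibres. By proper base change this map is of
cohomological descent. The first spectral sequence is then the usual one for the augmented
semi-simplicial variety. It is compatible with mixed Hodge structures by \cite[\S8]{De}. For
the second, apply the same argument to finite-dimensional approximations of the Borel
construction, and dualize. \qed

\section{The proof of Theorem \ref{acyclic}}

The first assertion is clear. Let $z$ be unstable. After translating $z$ by an element of $H$
we may assume that some $\lambda_0\in C$ destabilizes $z$.

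Let $|\Phi|=(C\setminus\{0\})/\R_{>0}$, triangulated by $\Phi$. Let $\mathbf B$ be the quotient
of $H/B\times|\Phi|$ in which $(gB,\lambda)$ and $(g'B,\lambda)$ are identified if
$gP_\lambda=g'P_\lambda$. For $g\in H$ let $\cD_g\subset|\Phi|$ be the full subcomplex on the
rays which lie in $D(g^{-1}z)$. It depends only on $gB$. Then $\cD(z)$ is the closed subspace
of $\mathbf B$ formed by the points $(gB,\lambda)$ with $\lambda\in\cD_g$.

For $w\in W$ let $\Des(w)$ be the set of simple roots $\alpha$ of $H$ with $w\alpha<0$. Let
$\partial_w\subset C$ be the union of the walls $\alpha=0$ for $\alpha\in\Des(w)$. We use the
same symbol for its image in $|\Phi|$.

\begin{Lemma}\label{cell}
Let $g\in BwB$. If $w=1$, then $\cD_g$ is contractible. If $w\ne1$, then
$H^*(\cD_g,\cD_g\cap\partial_w)=0$.
\end{Lemma}

\pf We may write $g=b\dot w$ with $b\in B$. Put $D=D(g^{-1}z)$ and $\eta=w^{-1}\lambda_0$. Since
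$B\subset P_{\lambda_0}$, Lemma \ref{convex} shows that $D$ is a convex cone containing $\eta$.

We first replace $\cD_g$ by $C\cap D$. Let $\lambda=\sum t_a\lambda_a\in C\cap D$, with all
$t_a>0$, lie in the cone with generators $\lambda_a$. Write $g^{-1}z=(v,x)$. By condition a) we
have $v\in V^{\lambda_a\ge0}$ for all $a$. By condition b) we have
$\sum t_am(x,\lambda_a)=m(x,\lambda)>0$. Shrink to zero those $t_a$ for which
$m(x,\lambda_a)\le0$. This is a deformation retraction of $(C\cap D)/\R_{>0}$ onto $\cD_g$. It
keeps every point in its closed cone, and so it preserves $\partial_w$.

If $w=1$, then $C\cap D$ is convex and contains $\lambda_0$. This proves the first assertion.

Let $w\ne1$. For a simple root $\alpha$ we have
$\langle\alpha,\eta\rangle=\langle w\alpha,\lambda_0\rangle$. This number is $\le0$ if
$\alpha\in\Des(w)$, and $\ge0$ otherwise. It suffices to deform the identity of the pair
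$(C\cap D,\partial_w\cap D)$, through maps of pairs, to a map with values in $\partial_w\cap D$.
There are two cases.

\medskip\noindent{\bf Case 1:} We have $\langle\alpha,\eta\rangle=0$ for all
$\alpha\in\Des(w)$. Then $\eta$ lies in $C\cap D$ and on every wall of $\partial_w$. The
homotopy $(1-t)\lambda+t\eta$ has the required properties.

\medskip\noindent{\bf Case 2:} We have $\langle\alpha,\eta\rangle<0$ for some simple root
$\alpha$. Put
$$\theta(\lambda)=\min\Big\{\frac{\langle\alpha,\lambda\rangle}{-\langle\alpha,\eta\rangle}\,;\
\alpha\text{ simple},\ \langle\alpha,\eta\rangle<0\Big\}.$$
The homotopy $\lambda+t\theta(\lambda)\eta$, $0\le t\le1$, stays in $C\cap D$ and ends in
$\partial_w$. Suppose that $\lambda$ lies on the wall of some $\alpha\in\Des(w)$. Then either
$\theta(\lambda)=0$ or $\langle\alpha,\eta\rangle=0$, so the path remains on that wall. \qed

\noindent{\bf End of the proof of Theorem \ref{acyclic}:} Let $\mathbf B^{(k)}\subset\mathbf B$
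be the image of the union of the sets $BwB/B\times|\Phi|$ with $l(w)\le k$. It is closed. An
element $w$ is the shortest one in its coset modulo the Weyl group of $P_\lambda$ exactly when
$\lambda\notin\partial_w$. In that case $BwB/B\to BwP_\lambda/P_\lambda$ is an isomorphism.
Therefore
$$\mathbf B^{(k)}\setminus\mathbf B^{(k-1)}=\coprod_{l(w)=k}BwB/B\times(|\Phi|\setminus\partial_w).$$

Project the part of $\cD(z)$ which lies in the piece with index $w$ to $BwB/B$. The fibre over
$gB$ is $\cD_g\setminus\partial_w$. If $w\ne1$, its cohomology with compact support vanishes by
Lemma \ref{cell}. The Leray spectral sequence with compact supports then shows that
$$H_c^*\big(\cD(z)\cap(\mathbf B^{(k)}\setminus\mathbf B^{(k-1)})\big)=0\qquad\text{for }k>0.$$
So $\cD(z)$ has the cohomology of $\cD(z)\cap\mathbf B^{(0)}=\cD_1$, which is contractible. \qed

\section{The proof of Theorems \ref{main}, \ref{closed} and \ref{adjoint}}

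We need two more lemmas.

\begin{Lemma}\label{steinberg}
The homology $H_*^H(\tilde V_k\times_V\cZ_c)$ is pure. If $V=\fh$ and $V_k=\fb$, then
$$\dim H^H_{j+2\dim H}(\tilde V_k\times_V\cZ_c)=\#(W/W_c)\cdot\dim H_j^T(Y_c).$$
\end{Lemma}

\pf We stratify by the $H$-orbits in $H/P_c\times H/B$. These are indexed by the cosets in
$W_c\backslash W$. The stratum of $w$ is
$$H\times^Q\big((V_c\cap wV_k)\times Y_c\big),\qquad Q=P_c\cap wBw^{-1}.$$
The group $Q$ is an extension of $T$ by a unipotent group. Put
$a=\dim H/Q+\dim(V_c\cap wV_k)$. The equivariant homology of the stratum in degree $j+2a$ is
then $H_j^T(Y_c)(a)$, which is pure by Lemma \ref{Ypure}. The long exact sequences of the
stratification therefore break into short ones. In the adjoint case $V_c\cap w\fb$ is the Lie
algebra of $Q$, so that $a=\dim H$. \qed

\begin{Lemma}\label{kirwan}
The restriction map $H_H^*(\tilde V\times X)\to H_H^*(\tilde V\times_V\cS)=M$ is surjective.
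\end{Lemma}

\pf We use the following form of Kirwan's theorem. Let $Z$ be a smooth $H$-variety which is
projective over an affine one, with an ample linearization. Its unstable locus has a finite
Kempf--Ness stratification, ordered by the maximal normalized Hilbert--Mumford weight. The
strata are smooth, and on each of them a cocharacter acts on the normal bundle along its fixed
locus with non-zero weights; see \cite{Ki} and \cite[\S2.1]{HL}. So the Gysin sequences split by
the criterion of Atiyah and Bott. It follows that $H_H^*(Z)$ surjects onto the equivariant
cohomology of the open set where this maximal weight is at most a given $\delta\ge0$.

We take $Z=\tilde V_k\times X\subset H/B\times V\times X$. Let $m'$ be the weight function of an
equivariant projective embedding of $H/B$, and fix a rational $W$-invariant norm on $\Lambda$.
There is a constant $\kappa$ with $|m'(y,\lambda)|\le\kappa|\lambda|$. For rational
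$\epsilon\ge0$ put
$$M_\epsilon(y,v,x)=\sup\{m(gx,\lambda)+\epsilon m'(gy,\lambda)\,;\
g\in H,\ |\lambda|=1,\ gv\in V^{\lambda\ge0}\}.$$
For $\epsilon>0$ this is the maximal weight for an ample linearization. The function $M_0$ takes
only finitely many positive values, since there are only finitely many sets of weights in $V$
and $U$. Choose $\delta>0$ such that they all exceed $2\delta$, and let
$0<\epsilon<\delta/\kappa$. Then
$$\tilde V_k\times_V\cS=\{M_0\le0\}=\{M_\epsilon\le\delta\},$$
and the lemma follows. \qed

\noindent{\bf Proof of Theorem \ref{main}:} a) By Corollary \ref{LH} the terms of $(*)$ lie in
$\langle\cL\rangle$. By Lemma \ref{yoneda}, the $\bP_i=\bP(\cK^i)$ thus form a complex of
finitely generated projective $A$-modules.

Put $d_k=\dim\tilde V_k$. Since $\tilde V_k$ is smooth and proper over $V$, duality and base
change give
$$\bP_i^{\,j}=\bigoplus_kH^H_{2d_k-j}(\tilde V_k\times_V\cZ_i).$$
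The differential of $\bP_\bullet$ is the alternating sum of the direct images along the face
maps. Hence $\bP_\bullet$ is the sum over $k$ of the first pages of the homological spectral
sequences of Corollary \ref{ss} for $O=\tilde V_k$. By Poincar\'e duality their total abutment is
$M[2n]$, and $\bP_0=H_H^*(\tilde V\times X)[2n]$. The edge map $\bP_0\to M[2n]$ is restriction to
the open subset $\tilde V\times_V\cS$, and it is $A$-linear.

By Lemma \ref{steinberg}, $E^1_{i,j}$ is pure of weight $-j$. The higher differentials change $j$,
so they vanish and $E^2=E^\infty$. By Lemma \ref{kirwan} the edge map is surjective, so
$E^\infty_{i,j}=0$ for $i>0$. Thus $\bP_\bullet$ is a resolution of $M[2n]$.

b) We apply the cohomological spectral sequence of Corollary \ref{ss} to $O=\{v\}$. It converges
to $H_c^*(X_v^{ss})$. The fibres $\cZ_{c,v}$ are projective, so Lemma \ref{yoneda} gives an
isomorphism of complexes
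$$E_1^{\bullet,j}=H^j(\cK^\bullet_v)\cong\Hom_A(\bP_\bullet,R_v)^j.$$
By a) we obtain
$$E_2^{i,j}\cong\Ext^i_A(M[2n],R_v)^j=\Ext^i_A(M,R_v)^{j-2n}.$$
By Corollary \ref{LH}, $E_1^{i,j}$ is pure of weight $j$. The spectral sequence therefore
degenerates at $E_2$, and $E_2^{i,j}=\gr_jH_c^{i+j}(X_v^{ss})$. \qed

\noindent{\bf Proof of Theorem \ref{adjoint}:} We have
$$\bP_0[-2n]=H^*_H(\fh,\cL)\otimes_{H_H^*(pt)}H_H^*(X)=H_T^*(X),$$
with the natural action of $S\rtimes\Q[W]$. Let $t\in\operatorname{Lie}T$ be regular. By Example
\ref{exad}, the set $\{(B,t)\}\times X^{T\text{-}ss}$ is a $T$-stable subvariety of
$\tilde V\times_V\cS$. Restriction to it gives maps
$$H_T^*(X)\longrightarrow M\longrightarrow H_T^*(X^{T\text{-}ss}).$$
The first map and the composite are both linear over $S\rtimes\Q[W]$. Both are surjective, by
Lemma \ref{kirwan} for $(H,\fh)$ and for $(T,0)$. It is therefore enough to show that $M$ and
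$H_T^*(X^{T\text{-}ss})$ have the same Poincar\'e series.

The translates $wc$, for $c\in\Phi$ and $w\in W/W_c$, form an adapted fan for the group $T$ and
the zero representation, and $Y_{wc}=\dot wY_c$. By Theorem \ref{main} a), the module
$H_T^*(X^{T\text{-}ss})[2n]$ has a resolution whose $i$-th term in degree $j$ is
$$\bigoplus_{\dim c=i}\ \bigoplus_{w\in W/W_c}H^T_{-j}(Y_{wc}).$$
By Lemma \ref{steinberg} this space has the same dimension as $\bP_i^{\,j}$. So the two
Poincar\'e series agree.

The formula for the cohomology now follows from Theorem \ref{main} b) and Lemma \ref{vpure},
because $\Ext_{S\rtimes\Q[W]}=(\Ext_S)^W$. \qed

\noindent{\bf Proof of Theorem \ref{closed}:} Here $H=T$ and $C=\Lambda$. For $J\subset\Delta$ let
$c_J$ be the cone generated by the $\omega_\alpha$ with $\alpha\in J$. If $x$ lies in the
translate by $u$ of the Bruhat cell of $\F$ with index $w$, then
$$\sum_\tau(x_\tau,u\lambda)=(w\mu,\lambda)\qquad\text{for }\lambda\in c_\Delta.$$
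Hence the cones $uc_J$ form an adapted fan. The variety $Y_{uc_J}$ is the translate by $u$ of the
union of the cells $w$ with $J\subset\Delta_{w,u}$.

The group $G$ acts trivially on $H^*(\F)$. So the Schubert classes indexed by these $w$ restrict
to a basis of $H^*(Y_{uc_J})$, and the other Schubert classes restrict to zero. The first page of
the spectral sequence of Corollary \ref{ss} for $O=\{N\}$ is thus a direct sum over $w\in W^\mu$.
The summand for $w$ lies in the row $2l(w)$. Up to the twist $(-l(w))$, it is the augmented
cochain complex of the subfan
$$\Sigma_w=\{uc_J\,;\ N\in V_{uc_J},\ J\subset\Delta_{w,u}\},$$
graded by the dimension of the cones. The spectral sequence degenerates at $E_2$ for reasons of
weight. It remains to compute the homology of $\Sigma_w$. We use the shelling of the Coxeter
complex by length, as in \cite{Bj}.

Every cone can be written uniquely as $uc_J$ with $\Des(u)\subset J$. Such a $u$ sends the
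negative roots of the Levi subgroup of $c_J$ to negative roots. Since $N$ involves only positive
roots, $N\in V_{uc_J}$ is then equivalent to $u\in W_N$. So the chain complex of $\Sigma_w$ has
the basis
$$\{uc_J\,;\ u\in W_N,\ \Des(u)\subset J\subset\Delta_{w,u}\}.$$
We filter it by $l(u)$. The graded piece belonging to $u$ is the chain complex of the Boolean
interval from $\Des(u)$ to $\Delta_{w,u}$. It is acyclic unless $\Des(u)=\Delta_{w,u}$. In that
case it has a single generator $uc_J$, with $J=\Des(u)$.

We show that each such generator is the leading term of a cycle. Let $W_J$ be generated by the
reflections $s_\alpha$, $\alpha\in J$, and put
$$\zeta=\sum_{y\in W_J}(-1)^{l(y)}\,uyc_J,$$
where the cones are oriented by a fixed order on $\Delta$. The element $u$ is the longest one in
$uW_J$, so $uy\le u$ in the right weak order. This has two consequences. First, $uy\in W_N$.
Secondly, since $\nu$ is antidominant, $u^{-1}\nu-(uy)^{-1}\nu$ is a non-negative combination of
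positive coroots. Hence $J=\Delta_{w,u}\subset\Delta_{w,uy}$. So $\zeta$ is a chain in $\Sigma_w$.

For $\alpha\in J$, the cones $uyc_J$ and $uys_\alpha c_J$ have the same face of type
$J\setminus\{\alpha\}$, and they occur in $\zeta$ with opposite signs. Thus $\zeta$ is a cycle.
Its terms with $y\ne1$ have smaller filtration than $uc_J$. It follows that the homology of
$\Sigma_w$ has a basis indexed by the $u\in W_N$ with $\Des(u)=\Delta_{w,u}$, the element for $u$
lying in degree $\#\Des(u)$. This proves the theorem. \qed

\end{document}
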